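\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\WS}{WS}
\DeclareMathOperator{\WA}{WA}
\DeclareMathOperator{\Mats}{S}
\DeclareMathOperator{\Mata}{A}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\urk}{urk}
\renewcommand{\setminus}{\smallsetminus}
\def\K{\mathbb{K}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\lcro{\mathopen{[\![}}
\def\rcro{\mathclose{]\!]}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\newtheorem{Rem}[theo]{Remark}

\title{A short proof of the classification of large spaces of symmetric or
alternating matrices with bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a linear space of $n$ by $n$ matrices with rank at most $r<n$, which are
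either alternating over an arbitrary field, or symmetric over a field with at least
three elements. De Seguins Pazzis has determined the structure of $S$ when its dimension
exceeds an explicit threshold. We give a short proof of his theorems, with the same
threshold and over the same fields. One argument covers both kinds of matrices, both
parities of $r$ and all characteristics. It consists in following Meshulam's graph of
leading entries while the order on the entries is deformed. Beyond basic linear algebra,
it relies only on the Tutte--Berge formula and the Combinatorial Nullstellensatz.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Throughout, $\K$ is a field and $|X|$ is the cardinality of a set $X$. We write:
\begin{itemize}
\item $\Mats_n(\K)$ for the space of symmetric $n$ by $n$ matrices over $\K$;
\item $\Mata_n(\K)$ for the space of alternating ones ($x^TMx=0$ for all $x\in\K^n$);
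\item $E_{i,j}$ for the matrix units, and $M[J]$ for the principal submatrix of $M$ indexed
by a subset $J$ of $\lcro 1,n\rcro$;
\item $\urk S$ for the \textbf{upper-rank} of a space $S$, the greatest rank of its elements.
\end{itemize}
The spaces \textbf{congruent} to $S$ are the spaces $P^TSP$ with $P$ invertible.

The standard examples of spaces with small upper-rank are as follows, in the notation of
\cite{dSPlarge}. For $2s+t\leq n$, consider the matrices with block shape
$$\begin{bmatrix} ? & ? & ? \\ ? & ? & 0 \\ ? & 0 & 0\end{bmatrix},$$
where the diagonal blocks have sizes $s$, $t$ and $n-s-t$. The symmetric ones form a space
$\WS_{n,s,t}(\K)$ with upper-rank $2s+t$. The alternating ones form a space
$\WA_{n,s,t}(\K)$, with upper-rank $2s+t-1$ when $t$ is odd. The respective dimensions are
$$s_{n,s,t}=\binom{s+1}{2}+\binom{t+1}{2}+s(n-s)\quad\text{and}\quad
a_{n,s,t}=\binom{s}{2}+\binom{t}{2}+s(n-s).$$

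For a given upper-rank, the largest of these examples has $s$ as small or as large as
possible. Meshulam \cite{Meshulam89} proved that over large fields no space does better,
and Loewy and Radwan \cite{LoewyRadwan} settled the case of equality for symmetric matrices.
The restrictions on the field were removed by de Seguins Pazzis \cite{dSPsym}, after which
Meshulam \cite{Meshulam17} found a short proof of the dimension bounds (with $|\K|>2$ for
symmetric matrices). The problem considered here is the finer one of describing the
spaces whose dimension is large but need not be maximal. A first case was solved by Loewy
\cite{Loewy}, and the general results are those of \cite{dSPlarge}.

\subsection{Main results}

Our purpose is to give a simpler proof of the two main theorems of \cite{dSPlarge}
(Theorems 1.3 and 1.4 there).

\begin{theo}[de Seguins Pazzis]\label{theosym}
Suppose that $|\K|>2$. Let $1<r<n$, and write $r=2s+\epsilon$ with $\epsilon\in\{0,1\}$.
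Let $S$ be a linear subspace of $\Mats_n(\K)$ with
$$\urk S\leq r\quad\text{and}\quad \dim S>\max(s_{n,1,r-2},\,s_{n,s-1,2+\epsilon}).$$
Then, up to congruence, at least one of the following holds:
\begin{enumerate}[(i)]
\item $S\subset\WS_{n,0,r}(\K)$;
\item $S\subset\WS_{n,s,\epsilon}(\K)$;
\item $S\subset\WA_{n,0,r+1}(\K)$, with $r$ even and $\K$ of characteristic $2$.
\end{enumerate}
\end{theo}

The statement in the arXiv text of \cite{dSPlarge} also excludes characteristic $2$,
although both outcome (iii) and the proof given there deal with it. We make no
assumption on the characteristic.

\begin{theo}[de Seguins Pazzis]\label{theoalt}
Let $\K$ be any field, and let $0<r<n$ with $r=2s$ even. Let $S$ be a linear subspace of
$\Mata_n(\K)$ with
$$\urk S\leq r\quad\text{and}\quad \dim S>\max(a_{n,1,r-1},\,a_{n,s-1,3}).$$
Then, up to congruence, $S\subset\WA_{n,0,r+1}(\K)$ or $S\subset\WA_{n,s,1}(\K)$.
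\end{theo}

The original proofs are two separate inductions. They use a series of lifting results, and
a long additional analysis when the matrices are symmetric and $r=n-1$. They also draw on
three substantial earlier works: the theorems of \cite{dSPsym}, the Atkinson--Lloyd
classification over arbitrary fields \cite{dSPrevisited}, and the classification of
range-compatible maps \cite{dSPRC}. Over algebraically closed fields, Mokhtar
\cite{Mokhtar} has approached the symmetric problem through the Borel-fixed points of Fano
schemes; he recovers the Loewy--Radwan theorem and revisits Theorem \ref{theosym}
(see his Theorem 4.10). We know of no proof other than the original one that covers all
the fields above.

The proof below needs none of these results. It has no induction on $n$ or $r$, it uses no
field extension, and it establishes the two theorems simultaneously.

\subsection{Main strategy}

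Give a real weight $w_a$ to each index $a$, and the weight $w_a+w_b$ to the $(a,b)$-entry.
The positions of the heaviest non-zero entries of the matrices of $S$ form a graph with
$\dim S$ edges, in which no matching covers more than $r$ vertices. Since this graph is
large, the Tutte--Berge formula forces it into the zero pattern of one of the spaces in the
conclusion.

The difficulty is to pass from the graph to the space. This is immediate if the positions
that the pattern forbids are the heaviest ones, because a matrix with a non-zero forbidden
entry then has a forbidden leading entry. So we move the weights until this happens. The
graph changes finitely many times on the way, and each new graph must again follow some
pattern. Two distinct patterns have few edges in common. It follows that the pattern can
only change when two weights $w_i$ and $w_j$ cross, and only through the exchange of $i$
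and $j$. One elementary congruence prevents that exchange.

Several ingredients are borrowed. The graph of leading entries and the bound on its
matchings are due to Meshulam \cite{Meshulam89,Meshulam17}, and his method also underlies
\cite{LoewyRadwan} and \cite{Loewy}. Counting edges with the Tutte--Berge formula is a
classical route to the Erd\H{o}s--Gallai theorem \cite{ErdosGallai} and to its stability
versions. Moving a weight along a line and studying one wall at a time is the principle of
the Gr\"obner walk \cite{CKM}. We use once the shifting operation of Erd\H{o}s, Ko and Rado
\cite{EKR}. Step-by-step degenerations of another kind have been applied to extremal
problems on subspaces by Draisma, Kraft and Kuttler \cite{DKK} and by Bulavka, Gandini and
Woodroofe \cite{BGW}. Our contribution is Proposition \ref{deformation}, which takes the
place of the lifting arguments.

\subsection{Structure of the article}

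Section \ref{leadingsection} relates ranks to matchings, and Section \ref{graphsection}
contains the graph theory. The weights are deformed in Section \ref{deformationsection}, and
the theorems are deduced in Section \ref{proofsection}.

We fix $n$ and $r=2s+\epsilon$ once and for all. The \textbf{symmetric case} is the setting
of Theorem \ref{theosym}, so that $|\K|>2$. The \textbf{alternating case} is the setting of
Theorem \ref{theoalt}. There $\epsilon=0$, and we assume that $n\geq r+2$, since
$\WA_{n,0,r+1}(\K)=\Mata_n(\K)$ when $n=r+1$.

\section{The graph of leading entries}\label{leadingsection}

\subsection{Graphs and weights}

An \textbf{edge} is a set $ab:=\{a,b\}$ with $a,b\in\lcro 1,n\rcro$. It is a \textbf{loop}
if $a=b$. A \textbf{graph} is a set of edges, its vertex set being $\lcro 1,n\rcro$. In the
alternating case, graphs are required to have no loop. A \textbf{matching} is a set of
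pairwise disjoint edges, and $\mu(G)$ is the greatest number of \emph{vertices} covered by a
matching included in $G$. Thus a loop counts for one and any other edge counts for two.

For $w\in\R^n$, the \textbf{weight} of the edge $ab$, and of the $(a,b)$-entry of a matrix,
is $w(ab):=w_a+w_b$. In particular $w(aa)=2w_a$. We call $w$ \textbf{generic} when distinct
edges, loops included, have distinct weights. The \textbf{support} of a symmetric or
alternating matrix $M=(m_{a,b})$ is the set of edges $ab$ with $m_{a,b}\neq 0$. If $w$ is
generic and $M\neq 0$, the heaviest edge in the support is the \textbf{leading edge} of $M$.

\begin{Def}
For a generic $w$ and a linear subspace $S$ of $\Mats_n(\K)$ or $\Mata_n(\K)$, the graph
$G_w(S)$ is the set of leading edges of the non-zero matrices of $S$.
\end{Def}

Gaussian elimination gives
\begin{equation}\label{gauss}
|G_w(S)|=\dim S.
\end{equation}

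\subsection{The matching lemma}

We need the following case of the Combinatorial Nullstellensatz \cite[Theorem 1.2]{Alon}.
\emph{Let $F\in\K[x_1,\dots,x_p]$ have total degree $d_1+\dots+d_p$, where $d_l<|\K|$ for
all $l$. If the coefficient of $x_1^{d_1}\cdots x_p^{d_p}$ in $F$ is non-zero, then $F$ takes
a non-zero value on $\K^p$.}

Part (a) of the next lemma and its proof are Meshulam's
\cite[Theorems 1.1 and 1.2]{Meshulam17}, who takes $w_a=2^a$. We include the argument
because we need arbitrary weights and the small variation (b).

\begin{lemme}\label{matching}
Let $w$ be generic, and let $S$ be a linear subspace of $\Mata_n(\K)$, or of $\Mats_n(\K)$
with $|\K|>2$.
\begin{enumerate}[(a)]
\item One has $\mu(G_w(S))\leq\urk S$.
\item In the symmetric case, let $I$ be the edge that joins the two heaviest vertices. If
$A[I]$ is invertible for some $A\in S$, then $\mu(G_w(S)\cup\{I\})\leq\urk S$.
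\end{enumerate}
\end{lemme}

\begin{proof}
(a) Let $\{e_1,\dots,e_p\}$ be a matching in $G_w(S)$, with union $J$. Choose $M_l\in S$ with
leading edge $e_l$, and set $M(x):=\sum_l x_lM_l[J]$. It suffices to find $x\in\K^p$ such that
$M(x)$ is invertible.

In the symmetric case, expand $\det M(x)$, which is homogeneous of degree $|J|$. A non-zero
contribution to the monomial $\prod_l x_l^{|e_l|}$ is a signed product of non-zero entries,
one in each row and each column of $J\times J$, of which $|e_l|$ are taken from $M_l$. The
total weight of these entries is
$$2\sum_{a\in J}w_a=\sum_l |e_l|\,w(e_l),$$
while those taken from $M_l$ have total weight at most $|e_l|\,w(e_l)$. Equality must
therefore hold for each $l$, so the entries taken from $M_l$ are exactly those located at
$e_l$. Hence there is exactly one non-zero contribution. As $|e_l|\leq 2<|\K|$, the
Nullstellensatz applies.

In the alternating case, expand the Pfaffian of $M(x)$, which is homogeneous of degree $p$.
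A non-zero contribution to $x_1\cdots x_p$ comes from a partition of $J$ into pairs
$f_1,\dots,f_p$ with $f_l$ in the support of $M_l$. Then $w(f_l)\leq w(e_l)$ and
$\sum_l w(f_l)=\sum_l w(e_l)$, so $f_l=e_l$ for all $l$. Again there is exactly one
contribution, and now the Nullstellensatz applies over every field.

(b) It remains to treat the matchings with $e_1=I$, for which we take $M_1:=A$. Two entries
in distinct rows and distinct columns have total weight at most $2w(I)$, with equality only
if both lie in $I\times I$. The argument in (a) then shows that the coefficient of
$\prod_l x_l^{|e_l|}$ is $\det A[I]$ times a non-zero scalar, and we conclude as before.
\end{proof}

\section{On large graphs without large matchings}\label{graphsection}

\subsection{The threshold}

Set $N:=n$ in the symmetric case and $N:=n-1$ in the alternating case, so that $N\geq r+1$.
In a graph, at most $c(k):=kN-\binom{k}{2}$ edges meet a given set of $k$ vertices. For
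$0\leq k\leq s$, put
$$d(k):=c(k)+\binom{r-2k+1}{2}.$$
This is $s_{n,k,r-2k}$ in the symmetric case and $a_{n,k,r+1-2k}$ in the alternating case.
So in both theorems the threshold is
$$\theta:=\max\bigl(d(1),d(s-1)\bigr).$$
The function $d$ is quadratic with leading coefficient $\frac32$, hence convex, and
$d(1)=N+\binom{r-1}{2}\geq\binom r2+2$. Therefore
\begin{equation}\label{threshold}
\theta\geq\binom r2+2\qquad\text{and}\qquad \theta\geq d(k)\quad\text{for } 0<k<s.
\end{equation}
These are the only properties of $\theta$ that we shall use. A linear subspace $S$ of
$\Mats_n(\K)$ or $\Mata_n(\K)$, according to the case, is called \textbf{admissible} when
$\urk S\leq r$ and $\dim S>\theta$. This property is invariant under congruence.

\subsection{The Tutte--Berge formula with loops}

A connected component is \textbf{odd} when its number of vertices is odd. The Tutte--Berge
formula \cite{Tutte,Berge} reads as follows. \emph{In a finite simple graph $H$, the least
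number of vertices left uncovered by a matching is the maximum, over all vertex sets $U$, of
the number of odd components of $H-U$ minus $|U|$.} A standard device extends it to graphs
with loops.

\begin{lemme}\label{tutteberge}
If $\mu(G)\leq r$, there is a set $U\subset\lcro 1,n\rcro$ such that $G-U$ has at least
$|U|+n-r$ loopless odd components.
\end{lemme}

\begin{proof}
Take a set $Q$ of new vertices, with $|Q|\geq n$ and $r+|Q|$ odd. Form a simple graph $H$
from $G$ by joining the vertices of $Q$ to one another and to every vertex that carries a
loop, and then deleting the loops. A matching of $H$ covers at most $r$ vertices of
$\lcro 1,n\rcro$, since its edges from $\lcro 1,n\rcro$ to $Q$ can be replaced by loops
of $G$. By parity it covers at most $r+|Q|-1$ vertices in all, so it misses at least $n-r+1$.
Hence, for some $U'$, the graph $H-U'$ has at least $|U'|+n-r+1$ odd components.

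We have $Q\not\subset U'$, for otherwise $H-U'$ would have at most $n\leq|U'|$ vertices.
Thus one component of $H-U'$ contains $Q\setminus U'$ and all the remaining vertices that
carry a loop in $G$. The others are loopless components of $G-U$, where
$U:=U'\cap\lcro 1,n\rcro$.
\end{proof}

\subsection{Existence and uniqueness of the pattern}

\begin{Def}
A \textbf{pattern} consists of a type ($1$, $2$ or $3$) and a set
$X\subset\lcro 1,n\rcro$, called its \textbf{core}. The size of $X$, and the condition for a
graph to \textbf{fit} the pattern, are as follows.
\begin{itemize}
\item Type 1: $|X|=r$. Every edge is included in $X$.
\item Type 2, for even $r$ only: $|X|=r+1$. Every edge is included in $X$, and there is no loop.
\item Type 3: $|X|=s$. Every edge meets $X$, with the exception of at most $\epsilon$ loops.
\end{itemize}
\end{Def}

If a graph fits a pattern, then so does each of its subsets.

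\begin{lemme}\label{existence}
A graph $G$ with $|G|>\theta$ and $\mu(G)\leq r$ fits some pattern.
\end{lemme}

\begin{proof}
Take $U$ as in Lemma \ref{tutteberge} and set $k:=|U|$. For a component $C$ of $G-U$, let
$t_C$ be its number of vertices, decreased by one if $C$ is loopless and odd. Then
$$\sum_C t_C\leq (n-k)-(k+n-r)=r-2k,$$
and in particular $k\leq s$. The component $C$ has at most $b(t_C)$ edges, where
$b(t):=\binom{t+1}{2}$. Since $b(t)+b(t')=b(t+t')-tt'$, we get
$|G|\leq c(k)+b(r-2k)=d(k)$. By \eqref{threshold}, either $k=s$ or $k=0$.

If $k=s$, then $\sum_C t_C\leq\epsilon$. Each component $C$ is then a single vertex, with
$t_C$ loops, and $G$ fits the pattern of type 3 with core $U$.

If $k=0$, let $t\geq 1$ be the greatest of the $t_C$. If we had $t<r$, then
$$|G|\leq b(t)+b(r-t)=b(r)-t(r-t)\leq b(r)-(r-1)=\binom r2+1,$$
against \eqref{threshold}. So $t=r$, and one component contains all the edges. Either it
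has $r$ vertices, or it is loopless and odd with $r+1$ vertices. Its vertex set is the core
of a pattern of type 1 or 2 that $G$ fits.
\end{proof}

The next lemma asks for one edge fewer than the previous one. This margin will be used
repeatedly.

\begin{lemme}\label{uniqueness}
A graph $G$ with $|G|\geq\theta$ fits at most one pattern.
\end{lemme}

\begin{proof}
Suppose that $G$ fits two distinct patterns, with cores $X$ and $X'$. In each case we
obtain a bound that gives $|G|<\theta$ by \eqref{threshold}.
\begin{itemize}
\item Neither pattern has type 3. If both have type 1, then $|X\cap X'|\leq r-1$. Otherwise
$G$ is loopless and $|X\cap X'|\leq r$. Either way, $|G|\leq\binom r2$.

\item Exactly one has type 3, say the second. Set $m:=r-s=s+\epsilon$. The first pattern
allows $\binom{r+1}{2}$ edges, of which at least $\binom{m+1}{2}$ are disjoint from $X'$.
Since $(m-1)(m-2)\geq 0$, we have $\binom{m+1}{2}\geq 2m-1=r+\epsilon-1$, whence
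$$|G|\leq\binom{r+1}{2}-(r+\epsilon-1)+\epsilon=\binom r2+1.$$

\item Both have type 3. Set $k:=|X\cap X'|$ and $m:=s-k\geq 1$. An edge that meets both cores
either meets $X\cap X'$ or joins $X\setminus X'$ to $X'\setminus X$. Hence
$$|G|\leq c(k)+m^2+2\epsilon\leq c(k)+m(2m-1+2\epsilon)=c(k)+\binom{r-2k}{2}.$$
This equals $\binom r2$ if $k=0$, and is less than $d(k)$ if $0<k<s$. \qedhere
\end{itemize}
\end{proof}

Together with \eqref{gauss} and Lemma \ref{matching}(a), these two lemmas give:

\begin{cor}\label{onepattern}
If $S$ is admissible and $w$ is generic, then $G_w(S)$ fits exactly one pattern.
\end{cor}

\section{The deformation result}\label{deformationsection}

Fix real numbers $w_1>\dots>w_n$ that are linearly independent over $\Q$. Then $w$ is generic.
Given a pattern $\Pi$ with core $X$ and a real number $t\geq 0$, define $w^t\in\R^n$ by
$$w^t_a:=\begin{cases} w_a & \text{if } a\in X,\\ w_a+t & \text{if } a\notin X.\end{cases}$$
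We call $t$ \textbf{critical} when $w^t$ is not generic. For distinct edges $e$ and $f$, the
function $t\mapsto w^t(e)-w^t(f)$ is affine and non-zero at $0$. So there are finitely many
critical values, and the order of the edges is constant on every interval that contains none.

\begin{prop}\label{deformation}
Let $S$ be an admissible space such that $G_w(S)$ fits $\Pi$. For every non-critical
$t\geq 0$, there is a space $S'$ congruent to $S$ such that $G_{w^t}(S')$ fits $\Pi$.
\end{prop}

\begin{proof}
It is enough to cross one critical value $t$. Set $u:=w^t$ and $u^\pm:=w^{t\pm\eta}$, where
$0<\eta<t$ and $[t-\eta,t+\eta]$ contains no other critical value. We assume that
$G:=G_{u^-}(S)$ fits $\Pi$, and we look for a space $S'$ congruent to $S$ such that
$G_{u^+}(S')$ fits $\Pi$. Partition the set of all edges, loops included, into
\textbf{classes} according to their $u$-weight.

\vskip 2mm
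\noindent\textbf{Step 1: Description of the classes.}\\
Let $R$ be the space of all $\alpha\in\Q^n$ such that $\sum_a\alpha_au_a=0$. By the
independence of the $w_a$, the linear form $\alpha\mapsto\sum_{a\notin X}\alpha_a$ is
injective on $R$. So $\dim R\leq 1$. With $(\delta_a)$ the standard basis of $\Q^n$, two edges
$ab$ and $a'b'$ lie in the same class if and only if
$\delta_a+\delta_b-\delta_{a'}-\delta_{b'}\in R$. There are two situations.
\begin{enumerate}[(A)]
\item The $u_a$ are pairwise distinct. Two distinct edges in the same class are then
disjoint, so they are the sets of indices at which a generator of $R$ is positive and
negative, respectively. Hence one class has two elements and all others are singletons.

\item One has $u_i=u_j$ for some $i\neq j$. As $w_i\neq w_j$, we may assume that $i\in X$ and
$j\notin X$. Here $R=\Q(\delta_i-\delta_j)$, so the classes other than singletons are
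$\{ii,ij,jj\}$ and the pairs $\{bi,bj\}$ with $b\notin\{i,j\}$.
\end{enumerate}

\noindent\textbf{Step 2: Counting leading edges in a class.}\\
Let $\Gamma$ be a class. Take the matrices of $S$ whose support meets no class heavier than
$\Gamma$, and replace their entries outside $\Gamma$ by zero. They form a linear space
$S_\Gamma$. Edges from different classes compare in the same way under $u$, $u^-$ and $u^+$.
Therefore
\begin{equation}\label{graded}
G_{u^\pm}(S)\cap\Gamma=G_{u^\pm}(S_\Gamma),\qquad\text{and so}\qquad
|G_{u^\pm}(S)\cap\Gamma|=\dim S_\Gamma.
\end{equation}

This settles situation (A). Indeed, $G$ and $G_{u^+}(S)$ have equally many edges in each
class, so they share at least $\dim S-1\geq\theta$ edges. The graph $G_{u^+}(S)$ fits some
pattern by Corollary \ref{onepattern}, and Lemma \ref{uniqueness}, applied to the common
edges, shows that this pattern is $\Pi$. We take $S':=S$.

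From now on we are in situation (B). The transposition $\sigma$ of $i$ and $j$ acts on graphs
and on patterns. It maps each class onto itself, and $\sigma\Pi\neq\Pi$.

\vskip 2mm
\noindent\textbf{Step 3: A congruence that rules out $\sigma\Pi$.}\\
The graph $G\setminus\{ii\}$ has at least $\theta$ edges and fits $\Pi$. By Lemma
\ref{uniqueness}, it does not fit $\sigma\Pi$.
\begin{itemize}
\item If $\Pi$ has type 1 or 2, one of its edges is thus included in $X$ but not in
$\sigma X$. This edge is $ai$ for some $a\in X\setminus\{i\}$.
\item If $\Pi$ has type 3, one of its edges thus meets $X$ but not $\sigma X$. This edge is
$ai$ for some $a\notin X\cup\{j\}$.
\end{itemize}
In both cases $a\notin\{i,j\}$, no graph that contains $ai$ fits $\sigma\Pi$, and no graph
that contains $aj$ fits $\Pi$.

The class $\Delta:=\{ai,aj\}$ therefore satisfies $G\cap\Delta=\{ai\}$. By \eqref{graded},
the space $S_\Delta$ is spanned by one matrix $M$, with $m_{a,i}\neq 0$. Set
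$$\lambda:=\frac{m_{a,j}}{m_{a,i}},\qquad P:=I_n-\lambda E_{i,j},\qquad S':=P^TSP,\qquad
G':=G_{u^+}(S').$$
This congruence subtracts $\lambda$ times column $i$ from column $j$, and does the same for
rows. For every class $\Gamma$, it preserves the space of matrices whose support is included
in $\Gamma$. Hence $S'_\Gamma=P^TS_\Gamma P$, and \eqref{graded}, applied to $S$ and to $S'$,
gives
\begin{equation}\label{samecount}
|G'\cap\Gamma|=|G\cap\Gamma|\quad\text{for every class }\Gamma.
\end{equation}
Moreover $S'_\Delta$ is spanned by $P^TMP$, whose support is $\{ai\}$. So $ai\in G'$.
By Corollary \ref{onepattern} the graph $G'$ fits a pattern $\Pi'$, and we have ensured that
$\Pi'\neq\sigma\Pi$.

\vskip 2mm
\noindent\textbf{Step 4: $\Pi'=\Pi$.}\\
Call a pattern \emph{normal} if its core contains $i$ or does not contain $j$. Then $\Pi$ is
normal, and so is $\tau\Pi'$ for some $\tau\in\{\mathrm{id},\sigma\}$.

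For a graph $H$, let $H^*$ be obtained by replacing $bj$ with $bi$ for each $b\notin\{i,j\}$
such that $bj\in H$ and $bi\notin H$. If $H$ fits a normal pattern, then so does $H^*$: if
$bj$ is included in the core then so is $bi$, and if $bj$ meets the core then so does $bi$.
Thus $G^*$ fits $\Pi$, and $(\tau G')^*$ fits $\tau\Pi'$.

By \eqref{samecount}, the graphs $G$ and $\tau G'$ have equally many edges in each class.
As $H^*\cap\{bi,bj\}$ depends only on $|H\cap\{bi,bj\}|$, the graphs $G^*$ and $(\tau G')^*$
agree outside $\{ii,ij,jj\}$. They meet this three-element set in subsets of the same size,
so at most one edge of $G^*$ is missing from $(\tau G')^*$. They thus share at least $\theta$
edges, and Lemma \ref{uniqueness} gives $\tau\Pi'=\Pi$. Since $\Pi'\neq\sigma\Pi$, we conclude
that $\Pi'=\Pi$.
\end{proof}

\section{Proof of Theorems \ref{theosym} and \ref{theoalt}}\label{proofsection}

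Let $S$ be admissible. If $S\not\subset\Mata_n(\K)$, then $x^TMx\neq 0$ for some $M\in S$ and
$x\in\K^n$, and after a congruence we may assume that some matrix of $S$ has a non-zero
$(1,1)$-entry. As $w_1$ is the greatest weight, $G_w(S)$ then contains a loop.

Let $\Pi$ be the pattern that $G_w(S)$ fits, let $X$ be its core, and set
$Y:=\lcro 1,n\rcro\setminus X$. Our preliminary congruence guarantees that
\begin{equation}\label{typetwo}
\text{if $\Pi$ has type 2, then $S\subset\Mata_n(\K)$.}
\end{equation}
Choose a non-critical $t$ so large that, for $v:=w^t$, the edges included in $Y$ are heavier
than those that join $X$ to $Y$, which in turn are heavier than those included in $X$. By
Proposition \ref{deformation}, we may replace $S$ with a congruent space so that $G_v(S)$ fits
$\Pi$. This does not affect \eqref{typetwo}.

\subsection{Case 1: $\Pi$ has type 1 or 2}

The leading edge of every non-zero matrix of $S$ is included in $X$. By the choice of $v$, so
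is every edge in its support. Hence the matrices of $S$ vanish outside $X\times X$. Permute the
indices so that $X$ comes first.

In the alternating case we obtain $S\subset\WA_{n,0,r+1}(\K)$. In the symmetric case, type 1
gives $S\subset\WS_{n,0,r}(\K)$. For type 2, the integer $r$ is even and \eqref{typetwo} gives
$S\subset\WA_{n,0,r+1}(\K)$. Then $S$ contains a non-zero matrix that is both symmetric and
alternating, so $\K$ has characteristic $2$, and outcome (iii) holds.

\subsection{Case 2: $\Pi$ has type 3}

Set $S[Y]:=\{M[Y]\mid M\in S\}$. Since the edges included in $Y$ are the heaviest, those that
belong to $G_v(S)$ are the leading edges of the non-zero matrices of $S[Y]$. Hence
\begin{equation}\label{corner}
\text{exactly $\dim S[Y]$ edges of $G_v(S)$ are disjoint from $X$,}
\end{equation}
and so $\dim S[Y]\leq\epsilon$. If $S[Y]=\{0\}$, a permutation of the indices takes $S$ into
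$\WS_{n,s,\epsilon}(\K)$ or $\WA_{n,s,1}(\K)$, according to the case.

Otherwise we are in the symmetric case, $\epsilon=1$, and $S[Y]$ is spanned by a non-zero
matrix $B$. If $\rk B=1$, then $B$ is congruent to a multiple of $E_{1,1}$, and $S$ is
congruent to a subspace of $\WS_{n,s,1}(\K)$.

Suppose finally that $\rk B\geq 2$. A symmetric bilinear form is the orthogonal sum of a zero
form and of non-degenerate forms of dimension $1$ or $2$, so $B$ is non-degenerate on some
plane. The edge $I$ that joins the two heaviest vertices for $v$ is included in $Y$. After a
congruence that involves only the indices in $Y$, we may therefore assume that $B[I]$ is
invertible. Statement \eqref{corner} depends only on the choice of $v$, so it holds for the new
space. The set $G_0$ of all edges of $G_v(S)$ that meet $X$ thus has $\dim S-1\geq\theta$
elements, and it fits $\Pi$. By Lemmas \ref{matching}(b) and \ref{existence}, the graph
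$G_0\cup\{I\}$ fits some pattern. That pattern is $\Pi$, by Lemma \ref{uniqueness} applied to
$G_0$. This is impossible, because $I$ is disjoint from $X$ and is not a loop.

Theorems \ref{theosym} and \ref{theoalt} are proved. \qed

\begin{Rem}
For $r\in\{2,3\}$, the inequalities \eqref{threshold} also hold with $\theta$ replaced by
$\binom{r+1}{2}$, so the proof goes through with that threshold. Case 1 cannot occur, since a
pattern of type 1 or 2 allows only $\binom{r+1}{2}$ edges. Thus, for these values of $r$, a
space with upper-rank at most $r$ and dimension greater than $\binom{r+1}{2}$ is congruent to a
subspace of $\WS_{n,1,\epsilon}(\K)$ in the symmetric case, and of $\WA_{n,1,1}(\K)$ in the
alternating case. These are Propositions 1.5 to 1.7 of \cite{dSPlarge}.
\end{Rem}

\end{document}
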